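\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\La}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Cb}{\overline{\C_+}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Integrability of resolvents for hyperbolic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the hyperbolic Volterra equations of scalar type on a Hilbert
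space whose resolvent is integrable against a polynomial weight, either
strongly or in operator norm. No regularity or sign condition is imposed on the
kernel in advance, and the operator need not be normal. As consequences, the
Gearhart--Pr\"uss theorem extends to all nonnegative, nonincreasing and convex
memory kernels, whereas Datko's theorem fails for $1$-regular kernels. The
sufficient conditions carry over to Banach spaces with nontrivial Fourier type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

This article concerns the long-time behavior of the Volterra equation
\begin{equation}\label{eq:V}
u(t)=x+\int_0^t a(t-s)Au(s)\ud s\quad(t\geq0).
\end{equation}
The following assumptions are in force throughout. The operator $A$ is closed,
densely defined and unbounded on a complex Banach space $X$. The scalar kernel
$a$ is nonzero, and $\int_0^\infty e^{-\eps t}|a(t)|\ud t<\infty$ for all
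$\eps>0$. Finally, \eqref{eq:V} has an exponentially bounded \emph{resolvent}.
This is a strongly continuous family $(S(t))_{t\geq0}\subseteq\La(X)$ which
commutes with $A$, satisfies $\|S(t)\|\lesssim e^{\w_0t}$ for some $\w_0\geq0$,
and is such that $u=S(\cdot)x$ solves \eqref{eq:V} for every $x\in D(A)$.

If $a\equiv1$, then $S$ is the $C_0$-semigroup generated by $A$. If
$a(t)=(1*c)(t):=\int_0^tc(s)\ud s$ and $A=\Delta$, then \eqref{eq:V} becomes
\begin{equation}\label{eq:GP}
\partial_tu(t)=\int_0^tc(t-s)\Delta u(s)\ud s,
\end{equation}
the basic model for linear viscoelasticity and for heat conduction with memory
(see \cite[Section 5]{Pruss93}).

In the presence of memory one cannot expect exponential decay, and its role is
taken over by integrability. One calls $S$ \emph{strongly integrable} if
$\int_0^\infty\|S(t)x\|\ud t<\infty$ for all $x\in X$, and \emph{integrable} if
$\int_0^\infty\|S(t)\|\ud t<\infty$. The first property means that the solution
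operator $f\mapsto S*f$ of the inhomogeneous problem is bounded on
$L^1(\R_+;X)$. The second makes it bounded on $L^r(\R_+;X)$ for all
$r\in[1,\infty]$. Both imply that the Laplace transform $\wh S$ satisfies the
following frequency condition:
\begin{equation}\label{eq:freq}
\wh S\text{ extends to a bounded holomorphic function }H:\C_+\to\La(X).
\end{equation}
Here $\C_+$ is the open right half-plane, and necessarily
$H(\lambda)=\lambda^{-1}(I-\wh a(\lambda)A)^{-1}$.

For semigroups on a Hilbert space these three properties are equivalent, by the
theorems of Datko \cite{Datko70} and Gearhart--Pr\"uss
\cite{Gearhart78,Pruss84}. Our aim is to determine what becomes of this
equivalence for general kernels.

\subsection{Previous work}

In finite dimensions, integrability is governed by the Paley--Wiener lemma and
its extensions \cite{GM73,SW75,JSW82}. Among these, the theorem of Shea and
Wainger \cite{SW75} covers convex kernels that are not integrable. There is a
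corresponding theory for parabolic equations, where $H$ decays at infinity
(see \cite[Section 10]{Pruss93}).

For equations such as \eqref{eq:GP} the function $H$ need not decay, and
integrability has been obtained by using special structure. Carr and Hannsgen
\cite{CH79} treated self-adjoint $A$ and $a=1*c$, with $c$ convex and subject to
supplementary conditions. Pr\"uss \cite{Pruss87} considered generators of cosine
families, under log-convexity assumptions on the kernel. His methods were
extended to weighted integrability by Hannsgen and Wheeler \cite{HW90}.

For general operators on a Hilbert space, the closest result is due to Pr\"uss
\cite[Section 10]{Pruss93}. It concerns kernels that are \emph{$1$-regular},
meaning that $|\lambda\wh a\,'(\lambda)|\lesssim|\wh a(\lambda)|$ on $\C_+$. For
these, \eqref{eq:freq} and a condition at low frequencies imply that $S$ is
strongly integrable. Under similar hypotheses, Lizama and Vergara \cite{LV04}
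showed that $\|S(t)\|\to0$.

These results leave two questions, which to our knowledge have remained open.
Is the resolvent in Pr\"uss's theorem integrable, as it is for semigroups? More
generally, what exactly has to be added to \eqref{eq:freq} to obtain
integrability, or strong integrability?

\subsection{Main result}

Fix a smooth function $\chi\geq0$, supported in $[-\frac34,\frac34]$, such that
$\sum_{n\in\Z}\chi(\cdot-n)=1$. For a Banach space $E$ and a bounded continuous
$m:\R\to E$, set $\Box_nm:=\F(\chi(\cdot-n)\F^{-1}m)$. Write
$\lb t\rb:=1+|t|$. Given $q\in(1,\infty]$ and $\tau\geq0$, let $\M^\tau_q(E)$
consist of those $m$ for which
\begin{equation}\label{eq:class}
\sup_{\|f\|_{L^q(\R)}\leq1}\ \sum_{n\in\Z}\lb n\rb^\tau
\|f\,\Box_nm\|_{L^q(\R;E)}<\infty,
\end{equation}
and put $\M^\tau_q:=\M^\tau_q(\C)$. For $q=\infty$ the condition reads
$\sum_n\lb n\rb^\tau\|\Box_nm\|_\infty<\infty$, so $\M^0_\infty$ is the
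Sj\"ostrand class \cite{Sjostrand95}. It contains the Fourier transforms of all
finite measures. The larger class $\M^0_2$ also contains all bounded Lipschitz
functions.

We write $a\in\K^\tau_q$ if $\wh a$ has no zeros in $\C_+$, the function
$b(\lambda):=(\lambda\wh a(\lambda))^{-1}$ has a continuous extension
$b:\Cb\to\C$, and
\begin{equation}\label{eq:mu}
\mu_\w(\xi):=(\w+i\xi)\Big(\frac{b(i\xi)}{b(\w+i\xi)}-1\Big)\quad(\xi\in\R)
\end{equation}
belongs to $\M^\tau_q$ for every $\w>0$. This condition does not involve $A$.
For $a\equiv1$ one has $\mu_\w=0$.

In this article \eqref{eq:V} is called \emph{hyperbolic} if
\begin{equation}\label{eq:hyp}
\liminf_{\eps\downarrow0}\ \inf_{\zeta\in\sigma(A)}
|1-\zeta\,\wh a(\eps+i\xi)|=O(|\xi|^{-1})\quad(|\xi|\to\infty).
\end{equation}
Under \eqref{eq:freq}, this says that the spectral radius of $H$ stays away
from zero at high frequencies. For example, \eqref{eq:GP} is hyperbolic for the
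Dirichlet Laplacian on $L^2(\Omega)$, with $\Omega\subseteq\R^d$ any nonempty
open set, as soon as $\wh c(\lambda)=\lambda^{-1}+O(|\lambda|^{-2})$ at infinity
in $\C_+$. Indeed, the functions $e^{i\xi x_1}\phi(x)$, for a fixed nonzero
$\phi\in C_c^\infty(\Omega)$, show that $\sigma(\Delta)$ contains a point
$-\xi^2+O(|\xi|)$.

For hyperbolic equations the second question has the following answer.

\begin{theorem}\label{thm:main}
Let $X$ be a Hilbert space, let $\tau\geq0$, and suppose that \eqref{eq:V} is
hyperbolic.
\begin{enumerate}
\item One has $\int_0^\infty\lb t\rb^\tau\|S(t)x\|\ud t<\infty$ for all
$x\in X$ if and only if \eqref{eq:freq} holds and $a\in\K^\tau_2$.
\item One has $\int_0^\infty\lb t\rb^\tau\|S(t)\|\ud t<\infty$ if and only if
\eqref{eq:freq} holds and $a\in\K^\tau_\infty$. In this case
$\|S(t)\|=o(t^{-\tau})$ as $t\to\infty$.
\end{enumerate}
The sufficiency of these conditions, and the necessity of \eqref{eq:freq}, hold
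without hyperbolicity.
\end{theorem}

Sufficiency is proved in Theorem \ref{thm:suff} and necessity in Theorem
\ref{thm:nec}. We do not claim that the kernel conditions are necessary when
\eqref{eq:hyp} fails.

Part (1) contains the result of Pr\"uss, by Proposition \ref{prop:regular}.
Part (2) applies to $a=a_0+1*c$ whenever $a_0\geq0$ and $c$ is nonnegative,
nonincreasing and convex, by Theorem \ref{thm:convex}. For all these kernels,
and every $A$ on a Hilbert space as above, integrability is therefore
equivalent to \eqref{eq:freq}. The case $c=0$ is the Gearhart--Pr\"uss theorem.

The first question has a negative answer. In Theorem \ref{thm:example} we
associate with each bounded real sequence $\beta=(\beta_n)_{n\geq1}$ an equation
\eqref{eq:GP} on an interval which satisfies \eqref{eq:freq}, and whose kernel
$c$ is smooth, positive, decreasing and exponentially decaying. Its resolvent is
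strongly integrable if and only if $\beta\in\ell^2$, and integrable if and only
if $\beta\in\ell^1$. For $\beta_n=1/n$ the kernel is $1$-regular.

Theorem \ref{thm:suff} also covers Banach spaces with Fourier type $p\in(1,2)$,
for initial values in a real interpolation space between $X$ and $D(A)$. This is
a counterpart with memory of the stability theorem of Weis and Wrobel
\cite{WW96}.

\subsection{The strategy of the proof}

As in the multiplier approach to semigroups \cite{RV18,DRV24}, we compare $H$ on
the imaginary axis with $H$ on a line $\w+i\R$. The resolvent identity fails for
$H$, but by \eqref{eq:defect} the error is the product of $\mu_\w$ and an
explicit operator function.

We show that $\M^\tau_q(\La(X))$ is an algebra in which Wiener's lemma holds.
For the sufficiency, this allows us to write the main part of $H(i\xi)$ as an
element of that algebra placed between two copies of $H(\w+i\xi)$. The outer
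factors are controlled by Plancherel's theorem, or by Fourier type. For the
necessity we solve \eqref{eq:defect} for $\mu_\w$. Hyperbolicity and Harnack's
inequality keep its coefficient away from zero, and Wiener's lemma lets us
divide.

\subsection{Organization}

Section \ref{sec:prelim} develops the classes $\M^\tau_q$ and the identities
for $H$. The two directions of Theorem \ref{thm:main} occupy Sections
\ref{sec:suff} and \ref{sec:nec}. Section \ref{sec:kernels} deals with specific
kernels.

\subsection{Notation and terminology}

A hat denotes the Laplace transform, and
$\F f(\xi)=\int_\R e^{-i\xi t}f(t)\ud t$. We write
$R(\lambda,A)=(\lambda-A)^{-1}$ for $\lambda\in\rho(A)$. Duality pairings and
adjoints are those of Banach space theory. The space $C^N_b(\R;E)$ consists of
the functions with bounded continuous derivatives up to order $N$. The space $X$
has \emph{Fourier type} $p\in(1,2]$ if $\F$ is bounded from $L^p(\R;X)$ to
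$L^{p'}(\R;X)$, where $\frac1p+\frac1{p'}=1$. The symbol $\lesssim$ denotes an
inequality up to a constant that is independent of the variables involved.

\section{Preliminaries}\label{sec:prelim}

We begin with the algebraic properties of the classes $\M^\tau_q$, and then turn
to the function $H$.

\subsection{The symbol classes}

Fix $q\in(1,\infty]$, $\tau\geq0$ and an integer $N>\tau+1$. For a sequence
$d=(d_n)_{n\in\Z}$ of nonnegative measurable functions on $\R$, set
\[
[d]:=\sup_{\|f\|_q\leq1}\sum_{n\in\Z}\lb n\rb^\tau\|fd_n\|_q.
\]

\begin{lemma}\label{lem:size}
Suppose that $[d]$ and $[d']$ are finite, and let $0\leq\Psi\in L^1(\R)$.
\begin{enumerate}
\item $[(\sum_kd_kd'_{n-k})_n]\leq[d][d']$ and
$[(\Psi*d_n)_n]\leq\|\Psi\|_1[d]$.
\item If the $d_n$ are continuous, then $\sum_nd_n(\xi)\leq[d]$ for all
$\xi\in\R$.
\item $[(\mathbf 1_{\{|n|>K\}}d_n)_n]\to0$ as $K\to\infty$.
\end{enumerate}
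\end{lemma}

\begin{proof}
Since $\lb k+l\rb\leq\lb k\rb\lb l\rb$, one has
\[
\sum_n\lb n\rb^\tau\Big\|f\sum_kd_kd'_{n-k}\Big\|_q
\leq\sum_k\lb k\rb^\tau\sum_l\lb l\rb^\tau\|(fd_k)d'_l\|_q
\leq[d'][d]\|f\|_q.
\]
The second estimate in (1) follows from Minkowski's inequality and the
translation invariance of $[\,\cdot\,]$. For (2), test with normalized indicator
functions of intervals shrinking to $\xi$.

If (3) fails, then there are $\delta>0$, disjoint finite sets
$J_1,J_2,\ldots\subseteq\Z$ and unit vectors $f_j\in L^q(\R)$ with
$\sum_{n\in J_j}\lb n\rb^\tau\|f_jd_n\|_q\geq\delta$. Testing with
$\max_{j\leq L}|f_j|$ gives $L\delta\leq L^{1/q}[d]$ for all $L\in\N$. This is
impossible because $q>1$.
\end{proof}

For $m\in C^N(\R;E)$ and $\eps\in(0,1]$, define the scalar functions
\[
|m|_{N,\eps}(\xi):=\sum_{j=0}^N\frac{\eps^j}{j!}\|m^{(j)}(\xi)\|,
\qquad |m|_N:=|m|_{N,1}.
\]
Let $e_n(\xi):=e^{-in\xi}$. An \emph{expansion} of a function $m:\R\to E$ is a
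representation
\[
m=\sum_{n\in\Z}e_nm_n,\qquad m_n\in C^N(\R;E),\qquad[(|m_n|_N)_n]<\infty.
\]
We call $[(|m_n|_{N,\eps})_n]$ its \emph{$\eps$-size}. By Lemma
\ref{lem:size}, each $m_n$ lies in $C_b^N(\R;E)$, the series $\sum_n|m_n|_N$
converges uniformly, and every $\eps$-size dominates $\|m\|_\infty$.

\begin{lemma}\label{lem:expansion}
A function belongs to $\M^\tau_q(E)$ if and only if it has an expansion.
\end{lemma}

\begin{proof}
Let $m\in\M^\tau_q(E)$ and put $m_n:=e_{-n}\Box_nm$. Then $\F^{-1}m_n$ is
supported in $[-1,1]$, so $m_n=\phi*m_n$ for a fixed Schwartz function $\phi$.
Hence $|m_n|_N\leq|\phi|_N*\|\Box_nm(\cdot)\|$, and $[(|m_n|_N)_n]<\infty$ by
Lemma \ref{lem:size}(1). The series $\sum_ne_nm_n$ converges uniformly, and its
distributional sum is $m$.

Conversely, let $m=\sum_ne_nm_n$ be an expansion. With $\psi:=\F\chi/2\pi$,
\begin{equation}\label{eq:box}
\Box_km(\xi)=\int_\R e^{-ik\eta}\psi(\eta)m(\xi-\eta)\ud\eta.
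\end{equation}
Insert the expansion, and integrate by parts $N$ times in the terms with
$n\neq k$. This gives
\[
\|\Box_km(\xi)\|\lesssim\sum_n\lb k-n\rb^{-N}(|\psi|_N*|m_n|_N)(\xi).
\]
Since $\sum_n\lb n\rb^{\tau-N}<\infty$, Lemma \ref{lem:size}(1) yields
\eqref{eq:class}.
\end{proof}

In particular, $C^N_b(\R;E)\subseteq\M^\tau_q(E)$. Splitting a measure $\nu$
over unit intervals shows that $\F\nu\in\M^\tau_q$ if
$\int\lb t\rb^\tau\ud|\nu|(t)<\infty$. If $E$ is a Banach algebra, then
$|mm'|_{N,\eps}\leq|m|_{N,\eps}|m'|_{N,\eps}$ for any two $C^N$ functions
$m,m'$, by the Leibniz rule. By Lemma \ref{lem:size}, the Cauchy product of two
expansions is thus an expansion, and the $\eps$-size is submultiplicative. Hence
$\M^\tau_q(E)$ is an algebra.

The next result is well known for the scalar Sj\"ostrand class
\cite{Sjostrand95}. We adapt Newman's proof \cite{Newman75} of Wiener's lemma.

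\begin{proposition}\label{prop:Wiener}
Let $E$ be a unital Banach algebra, and let $m\in\M^\tau_q(E)$ have invertible
values, with $L:=\sup_\xi\|m(\xi)^{-1}\|<\infty$. Then
$m^{-1}\in\M^\tau_q(E)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:size}(3) we can write $m=u-v$, where $u\in C^N_b(\R;E)$ is a
partial sum of an expansion and $v$ has an expansion of $1$-size at most
$1/(4L)$. Then $u(\xi)$ is invertible with $\|u(\xi)^{-1}\|\leq4L/3$, so
$u^{-1}\in C_b^N(\R;E)$. Choose $\eps$ so small that
$|u^{-1}|_{N,\eps}\leq2L$ on $\R$. In the series
\[
m^{-1}=\sum_{k=0}^\infty(u^{-1}v)^ku^{-1},
\]
the $k$-th term has an expansion of $\eps$-size at most $2^{1-k}L$, and hence of
$1$-size at most $\eps^{-N}2^{1-k}L$. Adding these expansions coefficientwise
gives an expansion of $m^{-1}$.
\end{proof}

We say that $m$ is \emph{locally in} $\M^\tau_q$ if $\vartheta m\in\M^\tau_q$
for all $\vartheta\in C_c^\infty(\R)$. If $m\in\M^\tau_q$ has no zeros, then
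$1/m$ is locally in $\M^\tau_q$. To see this, apply Proposition
\ref{prop:Wiener} to the denominator in
$\vartheta/m=\vartheta\overline m/(|m|^2+1-\vartheta_1)$, where
$\vartheta_1\in C_c^\infty(\R;[0,1])$ equals $1$ on the support of $\vartheta$.

\subsection{The Laplace transform of the resolvent}

The facts in the following lemma are standard (cf.~\cite[Sections 1 and
10]{Pruss93}).

\begin{lemma}\label{lem:H}
Suppose that \eqref{eq:freq} holds. Then $0\in\rho(A)$, and for all
$\lambda\in\C_+$ one has $\wh a(\lambda)\neq0$, $\lambda b(\lambda)\in\rho(A)$
and
\begin{equation}\label{eq:H}
H(\lambda)=b(\lambda)R(\lambda b(\lambda),A).
\end{equation}
If $b$ extends continuously to $\Cb$, then $\lambda b(\lambda)\in\rho(A)$ for
all $\lambda\in\Cb$, so that \eqref{eq:H} extends $H$ continuously to $\Cb$.
\end{lemma}

\begin{proof}
By \eqref{eq:V} and analytic continuation, $H(\lambda)$ commutes with $A$ and
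\begin{equation}\label{eq:LaplaceV}
H(\lambda)x=\lambda^{-1}x+\wh a(\lambda)H(\lambda)Ax
\quad(x\in D(A),\ \lambda\in\C_+).
\end{equation}
Since $A$ is closed and densely defined, this gives \eqref{eq:H} whenever
$\wh a(\lambda)\neq0$. For such $\lambda$ the range of $H(\lambda)$ is
$D(A)\neq X$. These $\lambda$ are dense in $\C_+$, so $H$ is nowhere invertible.
At a zero of $\wh a$ we would have $H(\lambda)=\lambda^{-1}I$, hence there are
no zeros. For small $\lambda>0$ the operator
$I-\lambda H(\lambda)=-AR(\lambda b(\lambda),A)$ is invertible, and therefore
$0\in\rho(A)$.

Now let $b$ be continuous on $\Cb$, and let $\lambda_0\in i\R$. If
$b(\lambda_0)=0$, then $\lambda_0b(\lambda_0)=0\in\rho(A)$. Otherwise
$R(\lambda b(\lambda),A)=H(\lambda)/b(\lambda)$ stays bounded as
$\lambda\to\lambda_0$, and again $\lambda_0b(\lambda_0)\in\rho(A)$.
\end{proof}

Suppose that \eqref{eq:freq} holds and that $b$ is continuous on $\Cb$. For
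$\w>0$ we use the following functions of $\xi\in\R$:
\begin{gather*}
z:=\w+i\xi,\qquad H_0:=H(i\xi),\qquad H_\w:=H(z),\\
\alpha:=\frac{b(i\xi)}{b(z)}=1+\frac{\mu_\w}{z},\qquad
\kappa:=z-i\xi\alpha=\w-\frac{i\xi}{z}\mu_\w.
\end{gather*}
The functions $1/z$, $i\xi/z$ and $H_\w$ are of class $C^N_b$, the last one by
Cauchy's estimates.

\begin{lemma}\label{lem:identities}
Under these assumptions $I-\kappa H_\w$ is invertible for every $\xi\in\R$. Its
inverse $Q$ is continuous in $\xi$, and
\begin{align}
\alpha Q&=\alpha I+\kappa H_0,\label{eq:Q}\\
H_0&=H_\w+H_\w\,\mu_\w\,z^{-1}+H_\w(\alpha\kappa Q)H_\w,\label{eq:sandwich}\\
H_0-H_\w-\w H_\w H_0&=\mu_\w\,z^{-1}H_\w(I-i\xi H_0).\label{eq:defect}
\end{align}
\end{lemma}

\begin{proof}
The points $g_0:=i\xi b(i\xi)$ and $g_\w:=zb(z)$ lie in $\rho(A)$, and
$g_\w-g_0=\kappa b(z)$. By \eqref{eq:H}, $I-\kappa H_\w=(g_0-A)R(g_\w,A)$. This
operator has the inverse
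\[
Q=(g_\w-A)R(g_0,A)=I+\kappa b(z)R(g_0,A),
\]
which gives \eqref{eq:Q} and $H_0=\alpha H_\w Q$. Inserting
$Q=I+\kappa QH_\w$ into the last identity yields \eqref{eq:sandwich}. Inserting
\eqref{eq:Q} instead yields $H_0=\alpha H_\w+\kappa H_\w H_0$, which is
\eqref{eq:defect}.
\end{proof}

\section{Sufficient conditions for integrability}\label{sec:suff}

Here we prove the sufficiency in Theorem \ref{thm:main}, in a more general form.
Let $X$ have Fourier type $p\in(1,2]$. If $p=2$, set $Y:=X$. If $p<2$, assume in
addition that $|\wh a(\lambda)|\lesssim|\lambda|^{-\gamma}$ for
$\Real\lambda\geq1$, with some $\gamma>\frac1p-\frac1{p'}$, and set
\[
Y:=(X,D(A))_{\theta,p},\qquad
\theta:=\tfrac1\gamma\big(\tfrac1p-\tfrac1{p'}\big).
\]

We first estimate the outer factors in \eqref{eq:sandwich}. The idea of
combining Fourier type with a real interpolation space, so as to reach the
endpoint smoothness, is used for semigroups in
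\cite[Propositions 2.2 and 2.4]{DRV24}.

\begin{lemma}\label{lem:outer}
Suppose that \eqref{eq:freq} holds, and let $\w:=\w_0+2$. Then, for $x\in Y$ and
$x^*\in X^*$,
\[
\big\||H_\w x|_N\big\|_p\lesssim\|x\|_Y,\qquad
\big\||H_\w^*x^*|_N\big\|_{p'}\lesssim\|x^*\|.
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq N$, the derivative $H_\w^{(j)}$ is the strong Fourier transform
of $U_j(t):=\mathbf 1_{(0,\infty)}(t)(-it)^je^{-\w t}S(t)$. Hence, for
$f\in C_c(\R;X)$,
\[
\Big\|\int_\R H_\w^{(j)}(\xi)f(\xi)\ud\xi\Big\|
=\Big\|\int_\R U_j(t)\F f(t)\ud t\Big\|
\lesssim\|\F f\|_{p'}\lesssim\|f\|_p.
\]
The second estimate follows by duality. For $p=2$ the first one follows by
applying $\F$ to $U_j(\cdot)x$.

Let $p<2$, $|\sigma-\w|\leq1$ and $\lambda=\sigma+i\xi$. As functions of $\xi$,
both $H(\lambda)x$ and $V(\lambda)x:=H(\lambda)x-\lambda^{-1}x$ have
$L^{p'}$-norm $\lesssim\|x\|$, uniformly in $\sigma$. For $y\in D(A)$ one has
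$V(\lambda)y=\wh a(\lambda)H(\lambda)Ay$, by \eqref{eq:LaplaceV}. On
$I_j:=\{2^j\leq\lb\xi\rb<2^{j+1}\}$, $j\geq0$, H\"older's inequality now gives
\[
\|V(\sigma+i\cdot)x\|_{L^p(I_j;X)}\lesssim2^{j\gamma\theta}
\inf_{y\in D(A)}\big(\|x-y\|+2^{-j\gamma}\|y\|_{D(A)}\big).
\]
By the definition of $Y$, the $\ell^p$-norm of the right-hand side is
$\lesssim\|x\|_Y$. Since $p>1$, we obtain
$\|H(\sigma+i\cdot)x\|_p\lesssim\|x\|_Y$. It remains to use Cauchy's formula, in
the form
$|H_\w x|_N(\xi)\lesssim\int_0^{2\pi}\|H(\w+i\xi+e^{is})x\|\ud s$.
\end{proof}

\begin{theorem}\label{thm:suff}
Let $X$, $p$ and $Y$ be as above, let $\tau\geq0$, and suppose that
\eqref{eq:freq} holds.
\begin{enumerate}
\item If $a\in\K^\tau_p$, then
$\int_0^\infty\lb t\rb^\tau\|S(t)x\|\ud t\lesssim\|x\|_Y$ for all $x\in Y$.
\item If $a\in\K^\tau_\infty$, then $\lb t\rb^\tau\|S(t)\|_{\La(Y,X)}$ is
integrable over $(0,\infty)$ and tends to zero as $t\to\infty$.
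\end{enumerate}
\end{theorem}

\begin{proof}
Let $q=p$ in case (1) and $q=\infty$ in case (2), and take $\w=\w_0+2$. Since
$\mu_\w\in\M^\tau_q$, also $\alpha,\kappa\in\M^\tau_q$, and $\alpha(\xi)\to1$ as
$|\xi|\to\infty$. By \eqref{eq:Q} and continuity, $Q$ is bounded. Proposition
\ref{prop:Wiener}, applied to $I-\kappa H_\w$, shows that
$Q\in\M^\tau_q(\La(X))$. Choose expansions
\[
\mu_\w=\sum_ne_nm_n,\qquad\alpha\kappa Q=\sum_ne_nM_n,
\]
and put $d_n:=|m_n|_N+|M_n|_N$. Then $[d]<\infty$.

Let $x\in Y$ and $\|x^*\|\leq1$. By \eqref{eq:sandwich},
\[
\lb H_0x,x^*\rb=\lb H_\w x,x^*\rb+\phi,\qquad
\phi:=\sum_ne_n\big\lb m_nz^{-1}x+M_nH_\w x,\,H_\w^*x^*\big\rb.
\]
Set $f_x:=|z^{-1}x|_N+|H_\w x|_N$, so that $\|f_x\|_p\lesssim\|x\|_Y$ by Lemma
\ref{lem:outer}. By the same lemma and H\"older's inequality, the coefficient of
$e_n$ in $\phi$ has $W^{N,1}(\R)$-norm $\lesssim\|d_nf_x\|_p$. In both cases,
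\begin{equation}\label{eq:sum}
\sum_n\lb n\rb^\tau\|d_nf_x\|_p\leq[d]\|f_x\|_p\lesssim\|x\|_Y.
\end{equation}
Hence the series for $\phi$ converges in $L^1(\R)$, and integration by parts
gives
\begin{equation}\label{eq:phi}
|\F^{-1}\phi(t)|\lesssim\sum_n\lb t-n\rb^{-N}\|d_nf_x\|_p\quad(t\in\R).
\end{equation}
It follows that $\lb H_0x,x^*\rb=\F v$ for the integrable function
\[
v(t):=\mathbf 1_{(0,\infty)}(t)e^{-\w t}\lb S(t)x,x^*\rb+\F^{-1}\phi(t).
\]

To identify $v$, consider the function equal to
$\lb H(\lambda)x,x^*\rb-\int_0^\infty e^{-\lambda t}v(t)\ud t$ for
$\Real\lambda\geq0$, and to $\int_{-\infty}^0e^{-\lambda t}v(t)\ud t$ for
$\Real\lambda\leq0$. The two expressions are continuous and agree on $i\R$, so
they define a bounded entire function. It tends to zero as $\lambda\to-\infty$,
and therefore vanishes. By uniqueness of the Laplace transform,
$v(t)=\lb S(t)x,x^*\rb$ for all $t>0$.

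Taking the supremum over $x^*$ and using \eqref{eq:phi}, we arrive at
\[
\lb t\rb^\tau\|S(t)x\|\lesssim e^{-t}\|x\|
+\sum_n\lb t-n\rb^{\tau-N}\lb n\rb^\tau\|d_nf_x\|_p\quad(t>0).
\]
Since $N>\tau+1$, (1) follows from \eqref{eq:sum}. For (2), use
$\|d_nf_x\|_p\lesssim\|d_n\|_\infty\|x\|_Y$ and
$\sum_n\lb n\rb^\tau\|d_n\|_\infty<\infty$.
\end{proof}

\section{Necessary conditions for integrability}\label{sec:nec}

The following converse completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:nec}
Let $\tau\geq0$, and suppose that one of the following holds:
\begin{enumerate}
\item $q=2$, $X$ is a Hilbert space, and
$\int_0^\infty\lb t\rb^\tau\|S(t)x\|\ud t<\infty$ for all $x\in X$;
\item $q=\infty$ and $\int_0^\infty\lb t\rb^\tau\|S(t)\|\ud t<\infty$.
\end{enumerate}
Then \eqref{eq:freq} holds, $b$ extends continuously to $\Cb$, and $b(i\cdot)$
agrees near each point of $\R$ with an element of $\F L^1(\R)$. If
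\eqref{eq:V} is hyperbolic, then $a\in\K^\tau_q$.
\end{theorem}

\begin{proof}
\emph{Step 1: boundary values.} We claim that
\begin{equation}\label{eq:vector}
\int_0^\infty\lb t\rb^\tau\|(S(t)x_k)_k\|_{\ell^q(X)}\ud t
\lesssim\|(x_k)_k\|_{\ell^q(X)}.
\end{equation}
This is clear for $q=\infty$. For $q=2$ and a single vector it follows from the
closed graph theorem. Apply that case to finite sums $\sum_kr_kx_k$, with
independent random signs $r_k$, and take expectations. In a Hilbert space
$\mathbb E\|\sum_kr_ky_k\|$ is comparable to $\|(y_k)_k\|_{\ell^2(X)}$, by the
Kahane--Khintchine inequality (see \cite{HNVW16}). This gives \eqref{eq:vector}
for finite sequences, and then in general by monotone convergence.

It follows that $\sup_{\|x\|\leq1}\int_T^\infty\|S(t)x\|\ud t\to0$ as
$T\to\infty$. Otherwise there would be $\delta>0$, disjoint intervals $J_k$ and
unit vectors $x_k$ with $\int_{J_k}\|S(t)x_k\|\ud t\geq\delta$, and
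\eqref{eq:vector} would give $L\delta\lesssim L^{1/q}$ for all $L\in\N$. Thus
$H=\wh S$ is a uniform limit on $\Cb$ of bounded Lipschitz functions with values
in $\La(X)$. In particular \eqref{eq:freq} holds, and $H$ is uniformly
continuous on $\Cb$.

By Lemma \ref{lem:H} and continuity, $H$ is nowhere invertible on $\Cb$, so
\begin{equation}\label{eq:nonzero}
\lambda H(\lambda)\neq I\quad(\lambda\in\Cb).
\end{equation}
As $D(A)$ is dense, the continuous function $(\lambda H(\lambda)-I)A^{-1}$ has
no zeros on $\Cb$. By \eqref{eq:H},
\[
b(\lambda)\lb(\lambda H(\lambda)-I)A^{-1}x,x^*\rb=\lb H(\lambda)x,x^*\rb
\quad(\lambda\in\C_+).
\]
Given a point of $i\R$, choose $x$ and $x^*$ so that the coefficient of $b$ does
not vanish there. Division, together with Wiener's classical local theorem,
proves the assertions about $b$.

From now on assume \eqref{eq:hyp}, fix $\w>0$, and set
$G:=z^{-1}H_\w(I-i\xi H_0)$. This function is uniformly continuous on $\R$.

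\emph{Step 2: $\inf_{\xi\in\R}\|G(\xi)\|>0$.} Since $H_\w$ has injective values,
\eqref{eq:nonzero} shows that $G$ has no zeros. So it suffices to consider large
$|\xi|$.

For $\lambda\in\C_+$ and $\zeta\in\sigma(A)$, the number
$(\lambda(1-\zeta\wh a(\lambda)))^{-1}$ lies in $\sigma(H(\lambda))$. By
\eqref{eq:hyp} and upper semicontinuity of the spectral radius, there is a
$\delta>0$ such that $H(i\xi)$ has spectral radius at least $\delta$ for all
large $|\xi|$. Fix such a $\xi$. A spectral value of $H(i\xi)$ of maximal
modulus is an approximate eigenvalue. In view of \eqref{eq:H}, we therefore find
$\zeta\in\sigma(A)$ and unit vectors $y_k\in D(A)$ with $(A-\zeta)y_k\to0$, such
that
\[
h(\lambda):=\frac{b(\lambda)}{\lambda b(\lambda)-\zeta}\quad(\lambda\in\Cb)
\]
satisfies $|h(i\xi)|\geq\delta$. For every $\lambda\in\Cb$ one has
$(H(\lambda)-h(\lambda))y_k\to0$. Consequently
$|h|\leq L:=\sup_\lambda\|H(\lambda)\|$,
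$|h(\lambda)-h(\lambda')|\leq\|H(\lambda)-H(\lambda')\|$, and
\begin{equation}\label{eq:Glower}
\|G(\xi)\|\geq|h(\w+i\xi)|\,\frac{\delta|\xi|-1}{|\w+i\xi|}.
\end{equation}
By the uniform continuity of $H$, there is an $\eps\in(0,\w)$, independent of
$\xi$, with $|h(\eps+i\xi)|\geq\delta/2$. Since $h$ has no zeros in $\C_+$, the
function $\log(L/|h|)$ is nonnegative and harmonic there. Harnack's inequality
gives
\[
\log\frac{L}{|h(\w+i\xi)|}\leq\frac\w\eps\log\frac{L}{|h(\eps+i\xi)|}
\leq\frac\w\eps\log\frac{2L}\delta.
\]
Together with \eqref{eq:Glower}, this proves the lower bound.

\emph{Step 3: division.} Choose $\delta_0>0$ with
$\inf_\xi\|G(\xi)\|>2\delta_0$, and $s>0$ such that
$\|G(\xi)-G(\xi')\|\leq\delta_0$ for $|\xi-\xi'|\leq s$. For $k\in\Z$, pick unit
vectors $x_k\in X$ and $x_k^*\in X^*$ with
$\Real\lb G(sk)x_k,x_k^*\rb\geq2\delta_0$. For $T:\R\to\La(X)$, define
\[
\ell(T)(\xi):=\sum_{k\in\Z}\chi(\xi/s-k)\lb T(\xi)x_k,x_k^*\rb.
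\]
Then $\Real\ell(G)\geq\delta_0$ on $\R$.

Let $P\in C_b^N(\R;\La(X))$. Clearly $\ell(P)\in C^N_b(\R)$, and we claim that
$\ell(PH_0)\in\M^\tau_q$. Write $\ell(PH_0)=\sum_{n\geq0}e_n\ell(PT_n)$, where
$T_n(\xi)x:=\int_0^1e^{-i\xi t}S(n+t)x\ud t$. With $I_k:=[sk-s,sk+s]$,
\[
|\ell(PT_n)|_N\lesssim\sum_k\mathbf 1_{I_k}\int_n^{n+1}\|S(t)x_k\|\ud t.
\]
Let $f\in L^q(\R)$ and $\gamma_k:=\|f\|_{L^q(I_k)}$. The $I_k$ have bounded
overlap, so Minkowski's inequality and \eqref{eq:vector} yield
\[
\sum_{n\geq0}\lb n\rb^\tau\big\|f\,|\ell(PT_n)|_N\big\|_q
\lesssim\int_0^\infty\lb t\rb^\tau\|(S(t)\gamma_kx_k)_k\|_{\ell^q(X)}\ud t
\lesssim\|f\|_q.
\]
By Lemma \ref{lem:expansion}, the claim follows.

Since $G=z^{-1}H_\w-(i\xi z^{-1}H_\w)H_0$, we obtain $\ell(G)\in\M^\tau_q$.
Finally, \eqref{eq:defect} gives
\[
\mu_\w=\frac{\ell((I-\w H_\w)H_0)-\ell(H_\w)}{\ell(G)},
\]
and this function belongs to $\M^\tau_q$ by Proposition \ref{prop:Wiener}.
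\end{proof}

\section{Integrability for concrete kernels}\label{sec:kernels}

It remains to test the condition $a\in\K^\tau_q$ on the kernels from the
introduction. The next lemma separates low from high frequencies. Identify
functions on $\R$ that agree for large $|\xi|$, and let $\G^\tau_q$ be the set
of all functions of the form $1+m(\xi)/\xi$ with $m\in\M^\tau_q$.

\begin{lemma}\label{lem:germs}
The set $\G^\tau_q$ is a group under multiplication. Moreover, suppose that
$\wh a$ has no zeros in $\C_+$, that $b$ extends continuously to $\Cb$, and that
$b(i\cdot)$ is locally in $\M^\tau_q$. Then $a\in\K^\tau_q$ if and only if
$\alpha=b(i\xi)/b(\w+i\xi)$ belongs to $\G^\tau_q$ for every $\w>0$.
\end{lemma}

\begin{proof}
For large $|\xi|$, the function $1/\xi$ agrees with some $w\in C_b^N(\R)$ of
arbitrarily small supremum norm. Hence $\G^\tau_q$ is closed under products. It
is closed under inverses by Proposition \ref{prop:Wiener}, because
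$(1+m/\xi)^{-1}=1-m(1+wm)^{-1}/\xi$ for large $|\xi|$.

For the second statement, note that $\mu_\w=z(\alpha-1)$ is locally in
$\M^\tau_q$, and that $z/\xi$ and $\xi/z$ agree with elements of $C^N_b(\R)$ for
large $|\xi|$.
\end{proof}

\subsection{Regular kernels}

On a Hilbert space, the hypotheses on $b$ in the following proposition are
necessary for strong integrability, by Theorem \ref{thm:nec}.

\begin{proposition}\label{prop:regular}
Let $a$ be $1$-regular. Suppose that $b$ extends continuously to $\Cb$, and that
$b(i\cdot)$ agrees near zero with an element of $\F L^1(\R)$. Then
$a\in\K^0_2$.
\end{proposition}

\begin{proof}
Let $m$ be bounded and Lipschitz. By \eqref{eq:box}, the numbers
$\Box_nm(\xi)/2\pi$ are the Fourier coefficients of the $2\pi$-periodization of
$\psi(\cdot)m(\xi-\cdot)$, which is bounded and Lipschitz uniformly in $\xi$.
Hence $\sup_\xi\sum_n\lb n\rb^2|\Box_nm(\xi)|^2<\infty$, and $m\in\M^0_2$ by the
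Cauchy--Schwarz inequality.

By $1$-regularity, $\wh a$ has no zeros and $|b'/b|\lesssim|\lambda|^{-1}$ on
$\C_+$. Thus $b(\lambda)/b(\lambda+\w)-1$ and its derivative are
$O(|\lambda|^{-1})$ outside any neighborhood of zero. So $\mu_\w$ is bounded and
Lipschitz outside any neighborhood of zero. Near zero it agrees with an element
of $\F L^1(\R)$, and a smooth cutoff completes the proof.
\end{proof}

\subsection{Convex kernels}

Let $c\in L^1_{\mathrm{loc}}([0,\infty))$ be nonnegative, nonincreasing and
convex on $(0,\infty)$. The Shea--Wainger theorem \cite{SW75} states that, if
$1+\wh c$ has no zeros on $\Cb$, then $\wh c/(1+\wh c)=\wh r$ for some
$r\in L^1(\R_+)$. Here $\wh c(0)=\int_0^\infty c$ may be infinite. We use this
at low frequencies.

\begin{theorem}\label{thm:convex}
Let $c$ be as above, let $a_0\geq0$, and suppose that $a=a_0+1*c$. Then
$a\in\K^0_\infty$. In particular, if $X$ is a Hilbert space, then integrability
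of $S$, strong integrability of $S$ and \eqref{eq:freq} are equivalent.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{thm:main}. For the
first, we may assume that $c\neq0$. Write
$c(t)=c_\infty+\int_{(0,\infty)}(s-t)_+\ud\nu(s)$, where $c_\infty\geq0$ and
$\nu=c''$ is a positive measure with $\int\min(s^2,s)\ud\nu(s)<\infty$. With
$\Phi(\lambda):=(e^{-\lambda}-1+\lambda)/\lambda^2$,
\[
v(\lambda):=\lambda\wh a(\lambda)=a_0+\wh c(\lambda)
=a_0+\frac{c_\infty}\lambda+\int s^2\Phi(\lambda s)\ud\nu(s).
\]
For $y>0$ one has
\begin{equation}\label{eq:Phi}
y^2\Phi(iy)=(1-\cos y)-i(y-\sin y),\quad
(\Real-\Imag)\Phi(iy)\gtrsim\min(1,y^{-1}).
\end{equation}
By the maximum principle, $\Real\Phi>0$ on $\C_+$. Hence $\Real\wh c\geq0$ and
$v\neq0$ on $\Cb\setminus\{0\}$. With $r$ from the Shea--Wainger theorem,
\[
b=\frac{1-\wh r}{a_0(1-\wh r)+\wh r}.
\]
The denominator has no zeros on $\Cb$, since it equals $v/(1+\wh c)$ away from
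zero and $\wh r(0)\in(0,1]$. So $b$ is continuous on $\Cb$, and $b(i\cdot)$ is
locally in $\M^0_\infty$. By Lemma \ref{lem:germs}, it remains to show that
$v(z)/v(i\xi)\in\G^0_\infty$ for each $\w>0$.

Let $c_1:=c_\infty+\int_{(1,\infty)}s\ud\nu(s)$, and split
$v=v_1+\lambda^{-2}v_2$, where
\[
v_1(\lambda):=a_0+\frac{c_1}\lambda+\int_{(0,1]}s^2\Phi(\lambda s)\ud\nu(s),
\qquad v_2(\lambda):=\int_{(1,\infty)}(e^{-\lambda s}-1)\ud\nu(s).
\]
The function $v_1$ is holomorphic on $\C\setminus\{0\}$. By \eqref{eq:Phi}, for
$|\xi|\geq1$,
\[
|v_1(i\xi)|\gtrsim\Lambda(\xi):=a_0+\frac{c_1}{|\xi|}
+\int_{(0,1]}\min\Big(s^2,\frac s{|\xi|}\Big)\ud\nu(s)
\geq\frac{\Lambda(1)}{|\xi|}>0.
\]
Moreover, $|\Phi'(\lambda)|\lesssim\min(1,|\lambda|^{-2})$ for
$\Real\lambda\geq-1$. So for $-1\leq\sigma\leq\w+1$ and $|\xi|\geq1$,
\[
|v_1'(\sigma+i\xi)|\lesssim\frac{c_1}{\xi^2}
+\int_{(0,1]}\min\Big(s^3,\frac s{\xi^2}\Big)\ud\nu(s)
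\leq\frac{\Lambda(\xi)}{|\xi|}.
\]
For $R$ large, it follows that $|v_1'/v_1|\lesssim|\lambda|^{-1}$ and
$|\lambda v_1|\gtrsim1$ in the part of this strip where $|\Imag\lambda|>R$.
Therefore
\[
\lambda\Big(\frac{v_1(\lambda+\w)}{v_1(\lambda)}-1\Big),\qquad
\frac1{\lambda v_1(\lambda)},\qquad
\frac{\lambda}{(\lambda+\w)^2v_1(\lambda+\w)}
\]
are bounded and holomorphic for $|\Real\lambda|<1$ and $|\Imag\lambda|>R$. By
Cauchy's estimates, their restrictions to $i\R$ agree with elements of
$C^N_b(\R)$ for large $|\xi|$. In addition, $v_2(i\xi)$ and $v_2(z)$ are Fourier
transforms of finite measures. By Lemma \ref{lem:germs}, each factor in
\[
\frac{v(z)}{v(i\xi)}=\frac{v_1(z)}{v_1(i\xi)}
\Big(1+\frac{v_2(z)}{z^2v_1(z)}\Big)
\Big(1+\frac{v_2(i\xi)}{(i\xi)^2v_1(i\xi)}\Big)^{-1}
\]
belongs to $\G^0_\infty$, and so does their product.
\end{proof}

\subsection{Oscillating kernels}

For the kernels discussed below \eqref{eq:hyp}, membership in $\K^\tau_q$
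reduces to a linear condition on the second derivative of $c$.

\begin{proposition}\label{prop:wave}
Let $a=1*c$, where $\int_0^\infty\lb t\rb^\tau|c(t)|\ud t<\infty$ and $\wh c$
has no zeros on $\Cb$. Suppose that
$\Gamma(\lambda):=(\lambda+1)^2\wh c(\lambda)-(\lambda+1)$ is bounded on $\Cb$.
Then $a\in\K^\tau_q$ if and only if $\Gamma(i\cdot)\in\M^\tau_q$.
\end{proposition}

\begin{proof}
The function $b=1/\wh c$ is continuous on $\Cb$. Both $b(i\cdot)$ and
$\Gamma(i\cdot)$ are locally in $\M^\tau_q$, and
\[
\alpha=\frac{1+i\xi}{1+z}\Big(1+\frac{\Gamma(z)}{1+z}\Big)
\Big(1+\frac{\Gamma(i\xi)}{1+i\xi}\Big)^{-1}.
\]
The first two factors lie in $\G^\tau_q$, because
$\Gamma(\w+i\cdot)\in C^N_b(\R)$. Now apply Lemma \ref{lem:germs}.
\end{proof}

Fix $0\leq\varphi\in C_c^\infty(0,\frac14)$ with $\int\varphi=1$. For a bounded
real sequence $\beta=(\beta_n)_{n\geq1}$ and $\eps>0$, set
\[
c(t):=e^{-t}+\eps\sum_{n=1}^\infty k_n(t),\qquad
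k_n(t):=\beta_n16^{-n}\cos(4^nt)\varphi(t-n).
\]

\begin{theorem}\label{thm:example}
Let $A$ be the Dirichlet Laplacian on $L^2(0,\pi)$, let $a=1*c$, and let
$\eps>0$ be sufficiently small. Then $c>0$ and $c'\leq-c/2$. Equation
\eqref{eq:V} is hyperbolic, and it has a contractive resolvent $S$ satisfying
\eqref{eq:freq}. Moreover:
\begin{enumerate}
\item $S$ is strongly integrable if and only if $\beta\in\ell^2$;
\item $S$ is integrable if and only if $\beta\in\ell^1$;
\item $a$ is $1$-regular if $\sup_nn|\beta_n|<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements about $c$ follow from
$\sum_n(|k_n(t)|+|k_n'(t)|)\lesssim e^{-t}$. In the notation of Proposition
\ref{prop:wave} one has $\Gamma=\eps\sum_n\Gamma_n$, where
\[
\Gamma_n(\lambda):=(\lambda+1)^2\wh{k_n}(\lambda)
=\frac{\beta_n(\lambda+1)^2}{2\cdot16^n}
\sum_\pm e^{-n(\lambda\mp i4^n)}\wh\varphi(\lambda\mp i4^n).
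\]
Put $w_n(\lambda):=\sum_\pm\lb\lambda\mp i4^n\rb^{-2}$. Since
$|\wh\varphi|+|\wh\varphi\,'|\lesssim\lb\lambda\rb^{-4}$ on $\Cb$ and
$|\lambda+1|\lesssim4^n\lb\lambda\mp i4^n\rb$,
\begin{equation}\label{eq:Gamma}
|\Gamma_n|\lesssim|\beta_n|w_n,\qquad|\Gamma_n'|\lesssim n|\beta_n|w_n,
\qquad\sum_nw_n\lesssim1\quad\text{on }\Cb.
\end{equation}
Thus $\wh c=(\lambda+1)^{-1}+(\lambda+1)^{-2}\Gamma$ with
$|\Gamma|\lesssim\eps$, which gives \eqref{eq:hyp}. For small $\eps$ it also
gives $|\wh c|\gtrsim|\lambda+1|^{-1}$ on $\Cb$, and $\Real\wh c>0$ on $i\R$. If
$n\beta_n$ is bounded, then so is $\Gamma'$. In that case
$|\wh c\,'|\lesssim|\lambda+1|^{-2}$, and (3) follows.

For $j\in\N$, let $s_j$ solve $s_j'+j^2c*s_j=0$ with $s_j(0)=1$. By Plancherel's
theorem,
\[
s_j(T)^2-1=-\frac{j^2}\pi\int_\R\Real\wh c(i\xi)\,
|\F(\mathbf 1_{[0,T]}s_j)(\xi)|^2\ud\xi\leq0\quad(T\geq0).
\]
Hence $S(t)\sin(j\cdot):=s_j(t)\sin(j\cdot)$ defines a contractive resolvent,
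and $\wh{s_j}=(\lambda+j^2\wh c)^{-1}$. We claim that
\begin{equation}\label{eq:unperturbed}
\Big|\lambda+\frac{j^2}{\lambda+1}\Big|
=\frac{|\lambda-\lambda_+||\lambda-\lambda_-|}{|\lambda+1|}
\gtrsim1+\frac{j^2}{|\lambda+1|^2}\quad(\lambda\in\Cb,\ j\in\N),
\end{equation}
where $\lambda_\pm=-\frac12\pm i(j^2-\frac14)^{1/2}$. If $|\lambda|\leq j/2$,
then both factors in the numerator are at least $j/2$, and
$1\leq|\lambda+1|\leq2j$. If $|\lambda|\geq j/2$, then one factor is at least
$\frac12$, the other is at least $\frac12|\lambda+1|$, and the right-hand side
is at most $5$. This proves \eqref{eq:unperturbed}. For small $\eps$ we conclude
that $|\lambda+j^2\wh c(\lambda)|\gtrsim1$, which is \eqref{eq:freq}.

By Theorem \ref{thm:main} and Proposition \ref{prop:wave}, it remains to show
for $q\in\{2,\infty\}$ that $\Gamma(i\cdot)\in\M^0_q$ if and only if
$\beta\in\ell^{q'}$. In view of the supports of $\chi$ and $\varphi$, the
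function $\Box_n\Gamma(i\cdot)$ equals $\eps\Gamma_n(i\cdot)$ for $n\geq1$, and
it vanishes for $n\leq0$. By \eqref{eq:Gamma} and H\"older's inequality,
\[
\sum_n\|f\,\Gamma_n(i\cdot)\|_q
\lesssim\|\beta\|_{\ell^{q'}}\big\|(\|fw_n(i\cdot)\|_q)_n\big\|_{\ell^q}
\lesssim\|\beta\|_{\ell^{q'}}\|f\|_q.
\]
Conversely, $|\wh\varphi(iy)|\geq\cos\frac14$ for $|y|\leq1$. So for large $n$
one has $|\Gamma_n(i\xi)|\geq|\beta_n|/4$ on $J_n:=[4^n,4^n+1]$. If
$\Gamma(i\cdot)\in\M^0_q$, then testing \eqref{eq:class} with
$f=\sum_n\gamma_n\mathbf 1_{J_n}$ gives
$\sum_n|\beta_n\gamma_n|\lesssim\|\gamma\|_{\ell^q}$ for all $\gamma\in\ell^q$.
Hence $\beta\in\ell^{q'}$.
\end{proof}

\end{document}
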